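# On the Arthur packets of real metaplectic groups

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous calculons les paquets d'Arthur du groupe métaplectique réel à partir des paquets unipotents, par induction cohomologique. L'outil principal est une formule de commutation entre cette induction et le transfert métaplectique. Nous en déduisons la décomposition des espaces de formes de Hilbert–Siegel de poids demi-entier en tout degré.

**Abstract.** We compute the Arthur packets of the real metaplectic group in terms of the unipotent packets, by cohomological induction, for every infinitesimal character. This answers a question of W.-W. Li. The main tool is a commutation formula between cohomological induction and metaplectic transfer. As an application we decompose the spaces of Hilbert–Siegel modular forms of half-integral weight in the discrete series range, in any degree, and show that they are multiplicity free.

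## 1. Introduction

Let $G_n$ be the metaplectic double cover of $\mathrm{Sp}(2n,\mathbb R)$. We want to know which genuine representations of $G_n$ occur at a real place of the discrete automorphic spectrum, and how often. W.-W. Li [Li] has reduced this to a local question. To an Arthur parameter $\psi$ and a character $\chi$ of its component group he attaches a unitary representation $\pi(\psi,\chi)$, characterized by endoscopic identities, and he proves a multiplicity formula in terms of these.

The definition does not say what $\pi(\psi,\chi)$ is, or whether it is nonzero. Over $p$-adic fields the packets have been constructed by J. Chen [Ch]. Over $\mathbb R$ they were known for tempered parameters [AB, Luo], for the parameters of the Weil representations [Ad, Li], and for $n\le 2$ [GI]. Li also shows that the unipotent packets are multiplicity free, and he asks for a description of the general real packet along the lines of the work of Mœglin and Renard on classical groups. The decomposition of Arthur packets recently obtained by Adams, Ionov, Mason-Brown and Vogan [AIMV] concerns linear groups and does not apply to $G_n$.

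We give this description in Theorem 8.1. By [Li] one may assume that $\psi$ has good parity. It is then the sum of a unipotent parameter $\psi_u$ and of discrete blocks $V_{t_r}\boxtimes S_{c_r}$. We show that $\pi(\psi,\chi)$ is a direct sum of modules cohomologically induced from the covers of the groups
$$\mathrm U(p_1,q_1)\times\dots\times \mathrm U(p_R,q_R)\times \mathrm{Sp}(2n_u,\mathbb R),\qquad p_r+q_r=c_r .$$
The inducing representation is a character on each unitary factor and comes from the packet of $\psi_u$ on the last one. The character $\chi$ prescribes the parities of the $q_r$. No regularity is assumed.

The method is that of Mœglin and Renard [MR]: one adds the discrete blocks one at a time, using a commutation between transfer and cohomological induction that is checked on standard representations. Two things are different for $G_n$.

- The sign twist in the commutation is not a character of the Levi subgroup. It combines with a shift in the labels of the discrete series to give the outer automorphism of the smaller metaplectic group.
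- Metaplectic transfer commutes with coherent continuation only up to a sign. On a discrete block, this sign is the root number in Li's definition.

Together these give an exact commutation formula (Theorem 6.1). As in [MR2] and [AIMV], coherent continuation is what takes us out of the good range.

We deduce multiplicity one when $\psi_u=0$, and when the discrete blocks lie above $\psi_u$ (Theorem 8.3). This covers every regular infinitesimal character of good parity. We then obtain the decomposition of the spaces of Hilbert–Siegel forms of half-integral weight (Theorem 9.1). In degree one this is the Shimura–Waldspurger correspondence. In degree two it is due to Gan and Ichino [GI], and it underlies Ishimoto's proof of Ibukiyama's conjectures [Is]. In higher degree, the tempered parameters [GI2] and certain lifts [IY, Ha] had been treated.

Our results have three limits. The unipotent packets are an input, as they are in [MR]. We do not prove multiplicity one when a discrete block fails to lie above a nonzero unipotent part. Finally, we use [Li] and [MR], which rest on Arthur's book [Ar] and therefore on the twisted weighted fundamental lemma.

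Sections 2 to 4 fix the notation and state the results that we quote. Section 5 introduces the induction functors, and Section 6 proves the commutation formula. Section 7 adds one discrete block, and Section 8 contains the main theorem. Section 9 gives the global application. The appendix computes the sign twist.

## 2. Notation and generalities

### 2.1. Cohomological induction and coherent families

Our groups are finite covers of groups of real points of connected reductive groups. A representation is a Harish-Chandra module of finite length, and a virtual representation is identified with its character. We use the usual coordinates, in which the weights of $\mathrm{Sp}(2n)$, $\mathrm{SO}(2n+1)$ and $\mathrm U(n)$ form the lattice $\mathbb Z^n$. We write $|\mu|$ for the sum of the coordinates of $\mu$, and put $\rho_c=(\frac{c-1}2,\dots,\frac{1-c}2)$.

Let $\mathfrak q=\mathfrak l\oplus\mathfrak u$ be a $\theta$-stable parabolic subalgebra and $d=\dim(\mathfrak u\cap\mathfrak k)$. The functors $\mathcal R^j_{\mathfrak q}$ of [V1] add $\rho(\mathfrak u)$ to the infinitesimal character. We put
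$$\mathcal R_{\mathfrak q}=\sum_j(-1)^{d-j}\mathcal R^j_{\mathfrak q}.$$
This operation satisfies induction in stages. We use two further facts.

**(G)** If $Z$ is irreducible and in the good range, then $\mathcal R_{\mathfrak q}(Z)=\mathcal R^d_{\mathfrak q}(Z)$ is irreducible, and its Langlands data are obtained from those of $Z$ [KV, Ch. VIII and §XI.10]. In particular, when $L$ has compact centre, it is a discrete series if and only if $Z$ is one. Among such pairs with $\mathfrak q$ in a given complex conjugacy class, it determines $(\mathfrak q,Z)$ up to $K$-conjugacy.

**(W)** Suppose that $Z$ is unitary, weakly unipotent on $[\mathfrak l,\mathfrak l]$, and in the weakly fair range. Then $\mathcal R^j_{\mathfrak q}(Z)=0$ for $j\neq d$, and $\mathcal R^d_{\mathfrak q}(Z)$ is unitary or zero ([V2], [KV, Ch. XII]).

Recall that a module with real infinitesimal character $\lambda$ is weakly unipotent if its tensor products with finite-dimensional representations of the adjoint group have no constituent whose infinitesimal character is shorter than $\lambda$. One-dimensional modules have this property.

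A *coherent family* on $\lambda_0+\mathbb Z^n$ consists of virtual representations $\Theta(\lambda)$ of infinitesimal character $\lambda$ such that
$$F\otimes\Theta(\lambda)=\sum_\mu\Theta(\lambda+\mu)$$
for every algebraic representation $F$. Here $\mu$ runs over the weights of $F$, with multiplicity. Two coherent families that agree at one regular point are equal. Parabolic induction and $\mathcal R_{\mathfrak q}$ take coherent families to coherent families. See [V1, §7.2]; the arguments apply equally to finite covers.

### 2.2. Parameters and stable characters

For $t\geq1$, let $V_t$ be the representation of $W_{\mathbb R}$ induced from the character $(z/\bar z)^{t/2}$ of $\mathbb C^\times$. It is symplectic for odd $t$ and orthogonal for even $t$. Let $S_c$ be the irreducible $c$-dimensional representation of $\mathrm{SL}_2(\mathbb C)$. The root number $\varepsilon$ is multiplicative in direct sums. On symplectic representations it can be computed from
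$$\varepsilon(V_t|\cdot|^s)=i^{t+1},\qquad \varepsilon(|\cdot|^s)=1,\qquad \varepsilon(\mathrm{sgn}|\cdot|^s)=i .$$

Let $\mathcal K_n$ be the group of stable virtual representations of the split group $\mathrm{SO}(2n+1)$. It has a basis $[\phi]$ indexed by the symplectic $2n$-dimensional representations of $W_{\mathbb R}$, where $[\phi]$ is the sum of the standard representations with parameter $\phi$. We define $\mathcal K^U_c$ in the same way for the quasi-split group $\mathrm U(c)$.

Each $[\phi]$ is parabolically induced from the sum of a discrete series packet of a Levi subgroup. It is therefore a member of a coherent family of stable characters.

For $p+q=c$, let $\Theta\mapsto\Theta^{p,q}$ be the linear map that sends $[\phi]\in\mathcal K_c^U$ to the sum of the standard representations of $\mathrm U(p,q)$ with parameter $\phi$. By [Sh], the characters $\Theta$ and $\Theta^{p,q}$ agree on matching elements up to the sign $(-1)^{pq-\lfloor c^2/4\rfloor}$. So this map preserves coherent families. Put
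$$\kappa_{p,q}=(-1)^{q+c(c-1)/2}.$$
If $c$ is odd, then $pq$ and $\lfloor c^2/4\rfloor$ are even. If $c$ is even, then $pq\equiv q$ and $c^2/4\equiv c(c-1)/2$ modulo 2. Hence
$$(\det{}^m)^{p,q}=\kappa_{p,q}^{\,c-1}\det{}^m. \tag{2.2.1}$$

## 3. The metaplectic groups and their Arthur packets

### 3.1. The groups

All representations of $G_n$ are genuine, and $G_0=\{\pm1\}$. Li works with an eightfold cover, which has the same genuine representations.

Fix an additive character $\mathbf e$ of $\mathbb R$, with Weil representation $\omega=\omega^+\oplus\omega^-$. We identify $K$ with a cover of $\mathrm U(n)$ in such a way that the lowest $K$-type of $\omega^+$ is $\det^{1/2}$. Let $\mathfrak t$ be the diagonal Cartan subalgebra.

Let $\delta$ be the involution of $G_n$ that lifts conjugation by the similitude $\mathrm{diag}(1_n,-1_n)$. It preserves $K$ and acts by $-1$ on $\mathfrak t$. We put $\omega_1=\omega$ and $\omega_{\rm sgn}=\omega^\delta$. The latter is the Weil representation attached to $\mathbf e^{-1}$.

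A symplectic parameter with regular infinitesimal character can be written
$$\phi=V_{2a_1}\oplus\dots\oplus V_{2a_r}\oplus\varrho\oplus\varrho^*,\qquad a_1>\dots>a_r>0,\quad a_i\in\tfrac12+\mathbb Z .$$
For $\eta\in\{\pm1\}^r$, let $D(\eta_1a_1,\dots,\eta_ra_r)$ be the discrete series of $G_r$ with that Harish-Chandra parameter. Let $I(\phi,\eta)$ be the class of the representation of $G_n$ parabolically induced from it and from the representations of $\mathrm{GL}_1(\mathbb R)$ and $\mathrm{GL}_2(\mathbb R)$ given by $\varrho$. These last are made genuine by the Weil index of $\mathbf e$.

### 3.2. Transfer

For $n=n'+n''$ there is a transfer map $\mathrm{Trans}$ from $\mathcal K_{n'}\otimes\mathcal K_{n''}$ to the virtual representations of $G_n$ [Ad, Re, Li2]. It preserves infinitesimal characters.

The value of $\mathrm{Trans}(\Theta)$ at a regular element above $g\in \mathrm{Sp}(2n,\mathbb R)$ is a linear combination of values $\Theta(\gamma',\gamma'')$, with coefficients independent of $\Theta$. The pairs that occur satisfy the following condition. After one eigenvalue $1$ is removed from each of $\gamma'$ and $\gamma''$, the eigenvalues of $g$ are those of $\gamma'$ together with the negatives of those of $\gamma''$.

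Suppose that $\phi=\phi'\oplus\phi''$ has regular infinitesimal character. Then
$$\varepsilon(\phi'')\,\mathrm{Trans}([\phi']\otimes[\phi''])=\sum_{\eta}\ \Big(\prod_{i:\,V_{2a_i}\subset\phi''}(-1)^{i-1}\eta_i\Big)\,I(\phi,\eta). \tag{3.2.1}$$
This is the tempered character relation ([Luo]; see also [Ad, Re]), extended by parabolic induction as in [Li].

The signs in (3.2.1) come from the correspondence of Adams and Barbasch [AB] with the groups $\mathrm{SO}(p,q)$, which preserves the $\eta_i$. On the orthogonal side the label is trivial on the generic discrete series of $\mathrm{SO}(r+1,r)$, whose signs are $(+,-,+,\dots)$ for every $r$. Changing one $\eta_i$ changes the label on the corresponding summand only.

**Lemma 3.1.** *Let $F$ be an algebraic representation of $\mathrm{Sp}(2n)$. Let $F^\natural$ be the virtual representation of $\mathrm{SO}(2n'+1)\times \mathrm{SO}(2n''+1)$ with character $\sum(-1)^{|\mu''|}e^{\mu}$, where $\mu=(\mu',\mu'')$ runs over the weights of $F$. Then*
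$$F\otimes\mathrm{Trans}(\Theta)=\mathrm{Trans}(F^\natural\otimes\Theta).$$
*Consequently, if $\Theta(\lambda',\lambda'')$ is a stable coherent family through $(\lambda_0',\lambda_0'')$, then $(-1)^{|\lambda''-\lambda''_0|}\mathrm{Trans}\,\Theta(\lambda',\lambda'')$ is a coherent family.*

*Proof.* The sum defining $F^\natural$ is invariant under the Weyl group of the product, so it is a virtual character. By the rule on eigenvalues, its value at $(\gamma',\gamma'')$ is the trace of $g$ on $F$. This gives the first assertion. Applied to a coherent family it gives
$$F\otimes \mathrm{Trans}\,\Theta(\lambda)=\sum_\mu(-1)^{|\mu''|}\mathrm{Trans}\,\Theta(\lambda+\mu),$$
which is the second. ∎

### 3.3. Arthur packets

An Arthur parameter for $G_n$ is a symplectic $2n$-dimensional representation $\psi$ of $W_{\mathbb R}\times\mathrm{SL}_2(\mathbb C)$ that is bounded on $W_{\mathbb R}$. Let $A(\psi)$ be the component group of its centralizer, and put $s_\psi=\psi(1,-1)$. Viewing $\psi$ as a parameter for $\mathrm{SO}(2n+1)$, we have Arthur's stable character $\Theta_\psi\in\mathcal K_n$.

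An element $s$ of the centralizer with $s^2=1$ splits $\psi$ into eigenspaces $\psi^+\oplus\psi^-$. Following [Li], put
$$T_{\psi,s}=\varepsilon(\psi^-|_{W_{\mathbb R}})\,\mathrm{Trans}(\Theta_{\psi^+}\otimes\Theta_{\psi^-}).$$
Li's main local theorem states that
$$T_{\psi,s}=\sum_{\chi\in\widehat{A(\psi)}}\chi(s_\psi s)\,\pi(\psi,\chi), \tag{3.3.1}$$
where each $\pi(\psi,\chi)$ is a finite sum, possibly empty, of irreducible unitary representations with the infinitesimal character of $\psi$. The packet $\Pi(\psi)$ is the multiset of all these summands.

## 4. Reduction results

### 4.1. Decomposition of parameters

We say that $\psi$ has *good parity* if all its irreducible summands are symplectic. Any parameter can be written $\varrho\oplus\varrho^*\oplus\psi_0$, where $\psi_0$ has good parity and $\varrho$ has no symplectic summand. Then $A(\psi)=A(\psi_0)$. By [Li], $\pi(\psi,\chi)$ is parabolically induced from $\pi(\psi_0,\chi)$ and the representation of a general linear group attached to $\varrho$.

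From now on $\psi$ has good parity, so that
$$\psi=\bigoplus_{r=1}^R V_{t_r}\boxtimes S_{c_r}\ \oplus\ \psi_u,\qquad t_r\equiv c_r\pmod 2. \tag{4.1.1}$$
The unipotent part $\psi_u$ has dimension $2n_u$. It is a sum of blocks $\zeta\boxtimes S_{2b}$ with $\zeta\in\{1,\mathrm{sgn}\}$. We order the discrete blocks so that $t_r\geq t_{r+1}$, with $c_r\geq c_{r+1}$ when $t_r=t_{r+1}$.

Let $z_r$ act by $-1$ on the $r$-th block and trivially on the others. These elements define a surjection
$$\{\pm1\}^R\times A(\psi_u)\longrightarrow A(\psi). \tag{4.1.2}$$

### 4.2. Unipotent parameters

We quote two results of [Li]. The packet $\Pi(\psi_u)$ is multiplicity free. For $\psi_u=\zeta\boxtimes S_{2b}$ one has $A(\psi_u)=\{\pm1\}$ and $\pi(\psi_u,\pm)=\omega_\zeta^\pm$.

**Lemma 4.1.** *Every member of $\Pi(\psi_u)$ is weakly unipotent.*

*Proof.* The members of the unipotent packets of good parity of $\mathrm{SO}(2m+1)$ are weakly unipotent ([MR, Th. 4.8], proved in [MR2]). Let $\lambda$ be the infinitesimal character of $\psi_u$, and let $F$ be an algebraic representation of $\mathrm{Sp}(2n_u)$.

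The infinitesimal characters occurring in $F^\natural\otimes(\Theta_{\psi_u^+}\otimes\Theta_{\psi_u^-})$ are then at least as long as $\lambda$. By Lemma 3.1 the same holds for $F\otimes T_{\psi_u,s}$. By Fourier inversion in (3.3.1) it holds for $F\otimes\pi(\psi_u,\chi)$. This last is an actual representation, so no cancellation occurs between its constituents. ∎

## 5. $c$-Levi subgroups and cohomological induction

### 5.1. The metaplectic group

Let $p+q=c\le n$. Let $\mathfrak q_{p,q}$ be the $\theta$-stable parabolic subalgebra defined by $x=(1^p,(-1)^q,0^{n-c})$. Its Levi subgroup is the cover of $\mathrm U(p,q)\times \mathrm{Sp}(2n-2c,\mathbb R)$.

Let $W$ and $V'$ be the eigenspaces of $x$ in $\mathbb C^{2n}$ for the eigenvalues $1$ and $0$. We take $W$ as the standard representation of $\mathrm U(p,q)$. Then
$$\mathfrak u=\mathrm{Sym}^2W\oplus (W\otimes V'),\qquad \rho(\mathfrak u)=\big(n-\tfrac{c-1}2\big)\det .$$
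The cover of $\mathrm U(p,q)$ is the one on which $\det^{1/2}$ is defined. For virtual representations $\sigma$ of $\mathrm U(p,q)$ and $\pi$ of $G_{n-c}$, we set
$$\widetilde{\mathcal R}_{p,q}(\sigma\boxtimes\pi)=\mathcal R_{\mathfrak q_{p,q}}\big((\sigma\otimes\det{}^{c-n-1/2})\boxtimes\pi^{\delta^c}\big). \tag{5.1.1}$$
This takes the infinitesimal character $(\lambda,\lambda')$ to $(\lambda+\frac c2,\lambda')$, where $\frac c2$ is added to each coordinate of $\lambda$. Since $\delta$ is inner on the complex Lie algebra, $\widetilde{\mathcal R}_{p,q}$ preserves coherent families.

Let $\lambda=\rho_c+(N,\dots,N)$ with $N$ a large integer, and put $a_i=\lambda_i+\frac c2$. A parameter $\phi_U$ of $\mathrm U(c)$ with infinitesimal character $\lambda$ is given by an involution of $\{1,\dots,c\}$. Let it have $r$ fixed points and $m$ transpositions. We attach to it the symplectic parameter
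$$\phi_d=\bigoplus_{i\text{ fixed}}V_{2a_i}\ \oplus\ \bigoplus_{(i\,j)}\Big(V_{a_i+a_j}|\cdot|^{\frac{a_i-a_j}2}\oplus V_{a_i+a_j}|\cdot|^{\frac{a_j-a_i}2}\Big).$$
A fixed point contributes $(-1)^{a_i+1/2}$ to the root number, and a transposition contributes $(-1)^{a_i+a_j+1}$. So the root number does not depend on the involution:
$$\varepsilon(\phi_d)=\varepsilon(\lambda),\qquad\text{where }\ \varepsilon(\lambda)=(-1)^{|\lambda|+c(c+1)/2}. \tag{5.1.2}$$
We use this definition of $\varepsilon(\lambda)$ for every $\lambda\in\rho_c+\mathbb Z^c$.

As $(p,q)$ varies, the standard representations of the groups $\mathrm U(p,q)$ with parameter $\phi_U$ are indexed by $\eta\in\{\pm1\}^r$. The representation $I_U(\phi_U,\eta)$ is induced from $(\mathbb C^\times)^m\times \mathrm U(p-m,q-m)$, where $q-m$ is the number of minus signs in $\eta$. Since $r=c-2m$, we have $\frac{r(r-1)}2\equiv\frac{c(c-1)}2+m \pmod 2$. It follows that
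$$\prod_{i=1}^r(-1)^{i-1}\eta_i=\kappa_{p,q}. \tag{5.1.3}$$

**Proposition 5.1.** *Let $\phi^\flat$ be a parameter for $G_{n-c}$ with regular infinitesimal character. For $N$ large,*
$$\widetilde{\mathcal R}_{p,q}\big(I_U(\phi_U,\eta)\boxtimes I(\phi^\flat,\eta^\flat)\big)=I\big(\phi_d\oplus\phi^\flat,\ (\eta,(-1)^c\eta^\flat)\big).$$

The proof is given in the appendix.

### 5.2. The endoscopic groups

We need the results of Mœglin and Renard for odd orthogonal groups in the following form.

**Theorem 5.2** ([MR, MR2]). *There is a bilinear operation $J$ that takes $\Theta_U\in\mathcal K^U_c$, with infinitesimal character in $\rho_c+\mathbb Z^c$, and $\Theta\in\mathcal K_m$ to an element $J(\Theta_U,\Theta)\in\mathcal K_{c+m}$. It has the following properties.*

1. *If $\Theta_U(\lambda)$ and $\Theta(\lambda')$ are stable coherent families, then $J(\Theta_U(\lambda),\Theta(\lambda'))$ is a coherent family in $(\lambda+\frac c2,\lambda')$.*
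2. *With $\phi_U$ as above and $N$ large, $J([\phi_U],[\phi])=[\phi_d\oplus\phi]$.*
3. *If $\psi=V_t\boxtimes S_c\oplus\psi'$ has good parity and $V_t\boxtimes S_c$ is its first block in (4.1.1), then $\Theta_\psi=J(\det^{(t-c)/2},\Theta_{\psi'})$.*

Here is how to read this off from [MR]. One sums their normalized induction, taken as an Euler characteristic, over the $c$-Levi subgroups $\mathrm U(p,q)\times\mathrm{SO}(p',q')$. It is applied to $\Theta_U^{p,q}\boxtimes\Theta^{p',q'}$, where $\Theta^{p',q'}$ is defined like $\Theta_U^{p,q}$. A power of $\det$ adjusts the shift of infinitesimal character to $\frac c2$.

Property (1) then follows from §2.1. Property (2) is [MR, Prop. 5.6 and Lemme 8.5]. Property (3) is [MR, Th. 9.3], evaluated at $s_\psi$ as in the proof of [MR, Lemme 8.4] and combined with induction in stages. For small $t$, that theorem relies on [MR2].

## 6. Transfer commutes with cohomological induction, up to an involution

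The involution of the title is the $\delta^c$ built into (5.1.1).

**Theorem 6.1.** *Let $\Theta_U\in\mathcal K_c^U$ have infinitesimal character $\lambda\in\rho_c+\mathbb Z^c$. Let $\Theta'\in\mathcal K_{n'}$ and $\Theta''\in\mathcal K_{n''}$, and put $X=\mathrm{Trans}(\Theta'\otimes\Theta'')$. On $G_{c+n'+n''}$ we have*
$$\mathrm{Trans}\big(J(\Theta_U,\Theta')\otimes\Theta''\big)=\sum_{p+q=c}\widetilde{\mathcal R}_{p,q}(\Theta_U^{p,q}\boxtimes X), \tag{6.1}$$
$$\varepsilon(\lambda)\,\mathrm{Trans}\big(\Theta'\otimes J(\Theta_U,\Theta'')\big)=\sum_{p+q=c}\kappa_{p,q}\,\widetilde{\mathcal R}_{p,q}(\Theta_U^{p,q}\boxtimes X). \tag{6.2}$$

*Proof.* Suppose first that $\Theta'$ and $\Theta''$ have infinitesimal characters $\lambda'$ and $\lambda''$ with $(\lambda',\lambda'')$ regular for $G_{n'+n''}$. Suppose also that $\lambda=\rho_c+(N,\dots,N)$ with $N$ large. By linearity we may take $\Theta_U=[\phi_U]$, $\Theta'=[\phi']$ and $\Theta''=[\phi'']$.

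Put $\phi^\flat=\phi'\oplus\phi''$ and $\phi=\phi_d\oplus\phi^\flat$. Number the symplectic irreducible summands of $\phi^\flat$ as in §3.1, and let $B$ be the set of indices of those that lie in $\phi''$. By (3.2.1),
$$\varepsilon(\phi'')X=\sum_{\eta^\flat}h(\eta^\flat)\,I(\phi^\flat,\eta^\flat),\qquad h(\eta^\flat)=\prod_{i\in B}(-1)^{i-1}\eta_i^\flat .$$
Let $w_{p,q}$ be $1$ in the case of (6.1) and $\kappa_{p,q}$ in the case of (6.2). By Proposition 5.1, $\varepsilon(\phi'')$ times the right-hand side equals
$$\sum_{\eta,\eta^\flat}w_{p,q}\,h(\eta^\flat)\,I\big(\phi,(\eta,(-1)^c\eta^\flat)\big), \tag{6.3}$$
where $(p,q)$ is determined by $\eta$.

In $\phi$, the $r$ symplectic irreducible summands of $\phi_d$ come first. The $i$-th summand of $\phi^\flat$ therefore has position $r+i$, and it carries the sign $(-1)^c\eta^\flat_i$. Since $r\equiv c\pmod 2$, its factor in (3.2.1) for $\phi$ is
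$$(-1)^{r+i-1}(-1)^c\eta_i^\flat=(-1)^{i-1}\eta^\flat_i .$$
When $w_{p,q}=1$, the sum (6.3) is thus $\varepsilon(\phi'')\,\mathrm{Trans}([\phi_d\oplus\phi']\otimes[\phi''])$. When $w_{p,q}=\kappa_{p,q}$, formula (5.1.3) shows that it is $\varepsilon(\phi_d\oplus\phi'')\,\mathrm{Trans}([\phi']\otimes[\phi_d\oplus\phi''])$. Theorem 5.2(2) and (5.1.2) now give both identities in this case.

We pass to the general case. By linearity and §2.2, we may assume that $\Theta_U,\Theta',\Theta''$ are the values at $\lambda_0,\lambda_0',\lambda_0''$ of stable coherent families. Let $(\lambda,\lambda',\lambda'')$ vary, and multiply both identities by $(-1)^{|\lambda''-\lambda_0''|}$.

The right-hand sides become coherent families by Lemma 3.1, §2.2 and §5.1. The left-hand side of (6.1) becomes one by Lemma 3.1 and Theorem 5.2(1). For the left-hand side of (6.2), Lemma 3.1 requires the additional sign $(-1)^{|\lambda-\lambda_0|}$, and this is $\varepsilon(\lambda)/\varepsilon(\lambda_0)$.

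So each identity compares two coherent families. Their domain contains a regular point of the kind treated first. The families agree there, hence everywhere. ∎

## 7. Adding a discrete block of good parity

Write $\psi=V_t\boxtimes S_c\oplus\psi'$, where the first summand is the first block of (4.1.1). Let $s=(s_d,s')$ act by a sign on each block. The element $s_\psi$ acts on the first block by $(-1)^{c-1}$. We regard $\kappa_{p,q}$ as the character of $\{\pm1\}$ that takes the value $\kappa_{p,q}$ at $-1$.

**Proposition 7.1.** *We have*
$$T_{\psi,s}=\sum_{p+q=c}\kappa_{p,q}\big((-1)^{c-1}s_d\big)\ \widetilde{\mathcal R}_{p,q}\big(\det{}^{(t-c)/2}\boxtimes T_{\psi',s'}\big).$$

*Proof.* The block $V_t\boxtimes S_c$ is the first block of the eigenspace $\psi^{\pm}$ that contains it, so Theorem 5.2(3) applies to that eigenspace. Take $\Theta_U=\det^{(t-c)/2}$, $\Theta'=\Theta_{\psi'^+}$ and $\Theta''=\Theta_{\psi'^-}$ in Theorem 6.1. By (2.2.1), $\Theta_U^{p,q}=\kappa_{p,q}^{c-1}\det^{(t-c)/2}$.

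If $s_d=1$, then $\psi^-=\psi'^-$, and the formula is (6.1) multiplied by $\varepsilon(\psi'^-|_{W_{\mathbb R}})$.

If $s_d=-1$, the root number in $T_{\psi,s}$ has the additional factor $\varepsilon(V_t)^c=(-1)^{c(t+1)/2}$. Here $|\lambda|=c(t-c)/2$, so this factor equals $\varepsilon(\lambda)$. The formula then follows from (6.2). ∎

## 8. Arthur packets for parameters of good parity

### 8.1. Statement of the main theorem

Let $\psi$ be as in (4.1.1). Put
$$c_{<r}=\sum_{j<r}c_j,\qquad C=\sum_r c_r,\qquad I_r=\{c_{<r}+1,\dots,c_{<r}+c_r\}.$$
For a sequence $\underline p=(p_r,q_r)_r$ with $p_r+q_r=c_r$, let $\mathfrak q_{\underline p}$ be the $\theta$-stable parabolic subalgebra defined by
$$x=\big(R^{\,p_1},(-R)^{q_1},\dots,1^{p_R},(-1)^{q_R},0^{n_u}\big).$$
Its Levi subgroup covers $\prod_r \mathrm U(p_r,q_r)\times\mathrm{Sp}(2n_u,\mathbb R)$. As in §5.1, $\det$ on each unitary factor refers to the positive eigenspace of $x$.

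For a representation $\pi$ of $G_{n_u}$, set
$$A_{\underline p}(\pi)=\mathcal R_{\mathfrak q_{\underline p}}\big(\det{}^{k_1}\boxtimes\dots\boxtimes\det{}^{k_R}\boxtimes\pi\big),\qquad k_r=\frac{t_r+c_r-1}2-n+c_{<r}.$$
Finally, define a character $\chi_{\underline p}$ of $\{\pm1\}^R$ by
$$\chi_{\underline p}(z_r)=(-1)^{q_r}\prod_{i\in I_r}(-1)^{i-1}.$$

**Theorem 8.1.** *Let $\chi$ be a character of $A(\psi)$, and let $\chi_u$ be its restriction to $A(\psi_u)$. Then*
$$\pi(\psi,\chi)=\bigoplus_{\underline p}\ A_{\underline p}\big(\pi(\psi_u,\chi_u)^{\delta^C}\big),$$
*where the sum is over the $\underline p$ such that $\chi_{\underline p}(z_r)=\chi(z_r)$ for all $r$. Each term is concentrated in the middle degree and is unitary or zero. If $\chi_{\underline p}\otimes\chi_u$ does not factor through (4.1.2), the corresponding induced module is zero.*

*Proof.* We first show that, when $s$ acts by a sign on each block,
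$$T_{\psi,s}=\sum_{\underline p,\ \chi_u}(\chi_{\underline p}\otimes\chi_u)(s_\psi s)\ A_{\underline p}\big(\pi(\psi_u,\chi_u)^{\delta^C}\big). \tag{8.1.1}$$
We argue by induction on $R$. For $R=0$ this is (3.3.1). For $R>0$, apply Proposition 7.1 and substitute the formula for $T_{\psi',s'}$.

The sign attached to the first block is $\kappa_{p_1,q_1}=\chi_{\underline p}(z_1)$. The exponent of $\det$ on that block is $\frac{t_1-c_1}2+c_1-n-\frac12=k_1$.

It remains to follow the twist by $\delta^{c_1}$ in (5.1.1). The involution $\delta$ changes $x$ to $-x$. So it takes $A_{\underline p'}(\pi)$ to $A_{\underline p''}(\pi^\delta)$, where $\underline p''$ is obtained from $\underline p'$ by exchanging each $p_r$ with $q_r$. This exchange multiplies $(-1)^{q_r}$ by $(-1)^{c_r}$. The twist by $\delta^{c_1}$ therefore multiplies the sign of the $r$-th block by $(-1)^{c_1c_r}$ for $r\geq2$. Translating $I_r$ by $c_1$ has exactly this effect. Induction in stages now gives (8.1.1).

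After the shift by $\rho(\mathfrak u)$, the central part of the inducing infinitesimal character is $t_r/2$ on the $r$-th factor. Since $t_1\geq\dots\geq t_R>0$, the induction is in the weakly fair range. The inducing modules are unitary, and they are weakly unipotent by Lemma 4.1. By (W), each term $A_{\underline p}(\cdot)$ is a unitary representation, possibly zero, concentrated in the middle degree.

Now compare (8.1.1) with (3.3.1), viewing both as functions on $\{\pm1\}^R\times A(\psi_u)$. Equating Fourier coefficients gives the formula for $\pi(\psi,\chi)$. For a character that does not factor through (4.1.2), it shows that a sum of actual representations is zero, so each of them is zero. ∎

For example, let $\psi=V_t\boxtimes S_2$ with $t$ even. Then $\pi(\psi,+)$ is induced from $\mathrm U(1,1)$, and $\pi(\psi,-)$ is the sum of a holomorphic and an antiholomorphic discrete series. This may be compared with the tables of [GI].

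### 8.2. Multiplicity one

The argument for the next lemma is due to Vogan [V3]; see also [BB]. We include it because we need disjointness as well as irreducibility.

**Lemma 8.2.** *Consider either $G_n$ or a cover of $\mathrm U(P,Q)$. Let $\mathfrak q_1,\mathfrak q_2,\dots$ be $\theta$-stable parabolic subalgebras that are conjugate under the complex group but pairwise non-conjugate under $K$. Assume that their Levi factors are products of unitary groups. Let $\xi$ be a weakly fair unitary character, transported to each of them. Then each $\mathcal R_{\mathfrak q_i}(\xi)$ is irreducible or zero, and the nonzero ones are pairwise non-isomorphic.*

*Proof.* Let $M(\xi)$ be the generalized Verma module from which the induction is derived. It is irreducible in the weakly fair range. Choose $\xi_+$ in the good range by adding to $\xi$ a large multiple $\mu$ of $2\rho(\mathfrak u)$. Let $F$ be the irreducible representation with extremal weight $-\mu$. Tensoring with $F$ and projecting to the infinitesimal character of $M(\xi)$ takes $M(\xi_+)$ to $M(\xi)$. It also takes $\mathcal R_{\mathfrak q_i}(\xi_+)$ to $\mathcal R_{\mathfrak q_i}(\xi)$. For these facts see [V2] and [KV, Ch. VIII].

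Put
$$\mathcal B=\big(U(\mathfrak g)/\mathrm{Ann}\,M(\xi_+)\big)\otimes\mathrm{End}F.$$
This algebra does not depend on $i$. The projection above is given by an idempotent $f\in\mathcal B$ coming from the centre of $U(\mathfrak g)$. The groups under consideration are connected. So by (G), the modules $\mathcal R_{\mathfrak q_i}(\xi_+)\otimes F$ are simple and pairwise non-isomorphic over $\mathcal B$. Their images under $f$ are therefore simple or zero over $f\mathcal Bf$, and the nonzero ones are pairwise non-isomorphic.

It remains to show that $U(\mathfrak g)$ maps onto $f\mathcal Bf$. The algebra $f\mathcal Bf$ acts faithfully on $M(\xi)$ by $\mathrm{ad}\,\mathfrak g$-finite endomorphisms. Since $M(\xi)$ is irreducible, the space of all such endomorphisms is isomorphic to $\mathbb C[G_{\mathbb C}/L_{\mathbb C}]$ as a representation of $G_{\mathbb C}$. The graded algebra of $U(\mathfrak g)/\mathrm{Ann}\,M(\xi)$ maps onto $\mathbb C[\overline{\mathcal O}]$, where $\mathcal O$ is the Richardson orbit of $L_{\mathbb C}$. Comparing multiplicities, it suffices to know that $\mathbb C[\overline{\mathcal O}]\simeq\mathbb C[G_{\mathbb C}/L_{\mathbb C}]$.

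This holds when $\overline{\mathcal O}$ is normal and the moment map is birational for some parabolic subgroup with Levi factor $L_{\mathbb C}$. Both conditions always hold in type A.

In $\mathfrak{sp}(2n)$, the group $\prod \mathrm{GL}(c_r)$ is the Jacobson–Morozov Levi subgroup of the orbit whose Jordan type has columns $c_1,c_1,c_2,c_2,\dots$. All parts of this partition are even. The orbit is thus even, which gives birationality. By [KP], non-normality would require a minimal degeneration which, after common rows and columns are removed, starts from the partition $(2k,2k)$ in an orthogonal algebra. To reach an orthogonal algebra one must remove an odd number of columns, and this leaves only odd parts. So $\overline{\mathcal O}$ is normal. ∎

**Theorem 8.3.** *Assume one of the following:*

- *$\psi_u=0$;*
- *$t_r-c_r\geq2b$ for all $r$, where $2b$ is the largest dimension of a block of $\psi_u$.*

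*Then the modules $A_{\underline p}(\pi^{\delta^C})$, for $\pi\in\Pi(\psi_u)$, are irreducible or zero, and the nonzero ones are pairwise non-isomorphic. In particular $\Pi(\psi)$ is multiplicity free.*

*Proof.* The first case is Lemma 8.2 for $G_n$.

In the second case, induce in two stages, through the cover of $\mathrm U(P,Q)\times\mathrm{Sp}(2n_u,\mathbb R)$ with $P=\sum p_r$ and $Q=\sum q_r$. Lemma 8.2 applies to the first stage. The coordinates of the infinitesimal character that come from the discrete blocks are at least $\min_r\frac{t_r-c_r+1}2\geq b+\frac12$. Those that come from $\psi_u$ are at most $b-\frac12$ in absolute value. The second stage is therefore in the good range. We conclude by (G) and the multiplicity one property of $\Pi(\psi_u)$. ∎

### 8.3. Regular infinitesimal character

Suppose that $\psi$ has infinitesimal character $a_1>\dots>a_n>0$. The $r$-th block then supplies the $a_i$ with $i\in I_r$. Every unipotent block contributes the coordinate $\frac12$, so $\psi_u$ is either $0$ or a single block $\zeta\boxtimes S_{2b}$. Theorem 8.3 applies, and the whole induction is in the good range.

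The packet thus consists of $\prod(c_r+1)$ distinct irreducible modules if $\psi_u=0$. Otherwise it has twice as many members, induced from the two halves of a Weil representation. Modules of this shape were studied in [PPS]. These packets are the metaplectic counterpart of those of Adams and Johnson [AJ].

**Corollary 8.4.** *The discrete series $D=D(\eta_1a_1,\dots,\eta_na_n)$ belongs to $\Pi(\psi)$ if and only if the following three conditions hold:*

1. *$\psi$ has infinitesimal character $(a_1,\dots,a_n)$;*
2. *$\eta$ is constant on each $I_r$;*
3. *either $\psi_u=0$, or $\psi_u=\zeta\boxtimes S_2$ with $\zeta(-1)=(-1)^{n-1}\eta_n$.*

*It then occurs once. Its character $\chi_D$ is given by*
$$\chi_D(z_r)=\prod_{i\in I_r}(-1)^{i-1}\eta_i,$$
*and it is nontrivial on $A(\psi_u)$ when $\psi_u\neq0$.*

*Proof.* By (G), $A_{\underline p}(\pi)$ is a discrete series exactly when every $\mathrm U(p_r,q_r)$ is compact and $\pi$ is a discrete series. In that case $\eta=1$ on $I_r$ if $q_r=0$, and $\eta=-1$ on $I_r$ if $p_r=0$. In both cases $(-1)^{q_r}=\prod_{i\in I_r}\eta_i$.

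Among the $\omega_\zeta^\pm$, the only discrete series are $\omega^-_\zeta=D(\zeta(-1)/2)$ for $b=1$. There $C=n-1$, and the twist by $\delta^{n-1}$ gives $\eta_n=(-1)^{n-1}\zeta(-1)$. Now apply Theorems 8.1 and 8.3. ∎

## 9. Automorphic forms of half-integral weight

Let $E$ be a totally real field, and fix a nontrivial additive character of $\mathbb A_E/E$. At each real place we use the conventions of §3.1 for its local component.

A discrete global parameter is a sum $\psi=\boxplus_j\,\tau_j\boxtimes S_{d_j}$ of distinct summands of symplectic type and of total dimension $2n$. The $\tau_j$ are self-dual cuspidal representations of general linear groups. Let $y_j$ be the element of the centralizer that acts by $-1$ on the $j$-th summand. Put
$$\varepsilon_\psi(y_j)=\varepsilon(\tfrac12,\tau_j)^{d_j}\prod_{l\ne j}\varepsilon(\tfrac12,\tau_j\times\tau_l)^{\min(d_j,d_l)} .$$
Li's multiplicity formula [Li] states that the genuine discrete spectrum is
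$$L^2_{\rm disc}=\bigoplus_\psi\ \bigoplus_{(\chi_v)}\ \bigotimes_v\pi(\psi_v,\chi_v), \tag{9.1}$$
where the inner sum is over the families such that $\prod_v\chi_v(y_j)=\varepsilon_\psi(y_j)$ for all $j$.

**Theorem 9.1.**

(i) *The part of $L^2_{\rm disc}$ whose infinitesimal character at every real place is regular and lies in $(\frac12+\mathbb Z)^n$ is multiplicity free.*

(ii) *For each real place $v$, let $D_v=D(\eta_{1,v}a_{1,v},\dots,\eta_{n,v}a_{n,v})$. Then*
$$\mathrm{Hom}\Big(\bigotimes_{v\mid\infty}D_v,\ L^2_{\rm disc}\Big)=\bigoplus_\psi\ \bigoplus_{(\chi_v)_{v\nmid\infty}}\ \bigotimes_{v\nmid\infty}\pi(\psi_v,\chi_v).$$
*Here $\psi$ runs over the parameters that satisfy the conditions of Corollary 8.4 at each real place, and the $\chi_v$ satisfy*
$$\prod_{v\nmid\infty}\chi_v(y_j)=\varepsilon_\psi(y_j)\prod_{v\mid\infty}\chi_{D_v}(y_j)\qquad\text{for all }j.$$
*If $a_{n,v}>\frac12$, then $\chi_{D_v}(y_j)$ is the product of the $(-1)^{i-1}\eta_{i,v}$ over the $i$ for which $a_{i,v}$ comes from $\tau_j\boxtimes S_{d_j}$.*

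*Proof.* Let $\psi$ contribute to the part considered in (i), and let $v$ be real. The components $\tau_{j,v}$ are generic and unitary, so their exponents have real part less than $\frac12$ in absolute value. The condition on the infinitesimal character forces these exponents into $\frac12\mathbb Z$, so they vanish. The same condition then shows that $\psi_v$ has good parity. Thus §8.3 applies to $\psi_v$, and (ii) follows from (9.1) and Corollary 8.4.

For (i), each $\tau_j$ is self-dual and, up to a twist by $|\det|^{1/2}$, regular algebraic. It is therefore tempered at all finite places, by [Ca] and quadratic base change. So $\psi_v$ is bounded at these places, and $\Pi(\psi_v)$ is multiplicity free by [Ch]. At the real places it is multiplicity free by Theorem 8.3. Distinct global parameters are separated by their Satake parameters, and (9.1) gives the result. ∎

When all $\eta_{i,v}$ equal $1$, the space in (ii) is the space of square-integrable holomorphic Hilbert–Siegel forms of all levels. The weights are $k_{i,v}=a_{i,v}+i$. Every half-integral weight with $k_{n,v}>n$ is covered.

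**Example 9.2.** Take $E=\mathbb Q$, $n=2m$ and an integer $k>2m$. Let $g$ and $f$ be cuspidal eigenforms of level one and weights $2k-2$ and $2(k-m-1)$. The parameter
$$\psi=\tau_g\boxplus(\tau_f\boxtimes S_{2m-1})$$
has $a_i=k-\frac12-i$. Since $\varepsilon(\frac12,\tau_g\times\tau_f)=1$, the values of $\varepsilon_\psi$ on its two summands are $(-1)^{k-1}$ and $(-1)^{k-m-1}$.

Take all $\eta_i$ equal to $(-1)^{k-1}$. Then $\chi_D$ has these same two values, so we may take $\chi_p=1$ at every prime. The representations $\pi(\psi_p,1)$ are nonzero by [Li]. After inverting the additive character when $k$ is even, we obtain a nonzero holomorphic eigenform of degree $2m$ and scalar weight $k-\frac12$ with parameter $\psi$.

For even $k$, Hayashida [Ha] constructed lifts with this parameter under a non-vanishing hypothesis. Our argument gives the existence of an eigenform without that hypothesis. It does not decide whether his particular construction vanishes.

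## 10. Appendix

We prove Proposition 5.1. The computation is the metaplectic form of the one in the appendix of [MR].

### 10.1. Standard representations

The Cartan subgroup attached to the inducing standard representation covers a product of copies of $\mathrm U(1)$, $\mathbb C^\times$ and $\mathbb R^\times$. The factors $\mathbb R^\times$ all lie in $\mathrm{Sp}(2n-2c,\mathbb R)$. Let $m_j$ lift the element $-1$ of the $j$-th such factor.

A genuine standard representation with regular infinitesimal character on this Cartan subgroup is determined by two data. The first is its differential. The second is the family of scalars by which the $m_j$ act on the inducing relative discrete series.

In the good range, $\mathcal R_{\mathfrak q}$ takes a standard representation to the standard representation on the same Cartan subgroup with the following data ([KV, §XI.10]; see also [V1, §§8.1–8.2]):

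- the differential is increased by $\rho(\mathfrak u)$;
- the scalar attached to $m_j$ is multiplied by $\det(m_j\mid\mathfrak u\cap\mathfrak p)$.

With the normalization (5.1.1), the new differential on the factors coming from $\mathrm U(p,q)$ is given by the $a_i$. On the factors $\mathrm U(1)$ it carries the signs $\eta$. These factors therefore produce $\phi_d$ and $\eta$. The differential on the other factors is unchanged.

### 10.2. The torsion character

The element $m_j$ acts by $-1$ on a symplectic plane $P_j\subset V'$ and trivially on its orthogonal complement. Its $(-1)$-eigenspace in $\mathfrak u=\mathrm{Sym}^2W\oplus(W\otimes V')$ is $W\otimes P_j$, of dimension $2c$.

The Cartan involution is induced by a complex structure. This has eigenvalues $\pm i$ on $W$, and it has each of $i$ and $-i$ once on $P_j$. So exactly half of $W\otimes P_j$ lies in $\mathfrak p$, and
$$\det(m_j\mid\mathfrak u\cap\mathfrak p)=(-1)^c .$$
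Since $V_t\otimes\mathrm{sgn}\simeq V_t$, it follows that
$$\mathcal R_{\mathfrak q_{p,q}}\big((I_U(\phi_U,\eta)\otimes\det{}^{c-n-1/2})\boxtimes I(\phi^\flat,\eta^\flat)\big)=I\big(\phi_d\oplus(\phi^\flat\otimes\mathrm{sgn}^c),\ (\eta,\eta^\flat)\big). \tag{10.2.1}$$

### 10.3. The involution $\delta$

The involution $\delta$ centralizes the Siegel Levi subgroup of the linear group, and it negates the Harish-Chandra parameter of a discrete series. The element $m_j$ has order four and lies in the compact torus, so $\delta$ inverts it. A genuine character of the $j$-th factor is therefore multiplied by $\mathrm{sgn}$. This gives
$$I(\phi^\flat,\eta^\flat)^\delta=I(\phi^\flat\otimes\mathrm{sgn},-\eta^\flat).$$
Apply (10.2.1) to $I(\phi^\flat,\eta^\flat)^{\delta^c}$. The two twists by $\mathrm{sgn}^c$ cancel, and we obtain Proposition 5.1. ∎
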